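\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cha}{char}
\newcommand{\St}{\mathrm{St}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{On the singularities of collapsed bundles via a Frobenius splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

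\begin{abstract}
We give a short proof of L\H{o}rincz's theorem on the singularities of collapsings of homogeneous bundles over Schubert varieties. The original argument degenerates coordinate rings and appeals to theorems on the singularities of rings of unipotent invariants. We replace these steps by one Frobenius splitting of a vector bundle over a Bott--Samelson variety. All Schubert varieties are treated at once, and the conclusion is stronger: the collapsings that were shown to be $F$-rational are strongly $F$-regular.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected reductive group $G$ over an algebraically closed field $\kk$, a maximal torus and a Borel subgroup $T\subset B$, and the parabolic subgroup $P=L\ltimes U_I\supset B$ attached to a set $I$ of simple roots. For a closed $P$-stable subvariety $X$ of a finite-dimensional $G$-module $W$, the action defines a proper map $q\colon G\times_P X\to W$ with image $G\cdot X$. Kempf \cite{Kem76} introduced these collapsing maps in order to produce varieties with rational singularities in characteristic zero. L\H{o}rincz \cite{Lor23} extended the theory to all characteristics and to Schubert varieties, assuming that $G\cdot X$ is \emph{good}, i.e.\ that its coordinate ring has a good filtration. In this paper we give a simpler proof of his main theorem.

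The setting is that of \cite[Section 3]{Lor23}. Let $U_I^-$ be the unipotent radical of the opposite parabolic, and let $V\subset W^{U_I}$ be an $L$-submodule such that
\begin{equation}\label{eq:setup}
\text{the restriction map }\ (W^*)^{U_I^-}\longrightarrow V^*\ \text{ is onto.}
\end{equation}
This holds in particular for sums of Weyl modules $W=\bigoplus_i\Delta_G(\la_i)$ and $V=\bigoplus_i\Delta_L(\la_i)$ (see Section \ref{sec:weyl}). Let $\cW^I$ be the set of shortest representatives of the cosets in $\cW/\cW_I$, where $\cW$ and $\cW_I$ are the Weyl groups of $G$ and $L$, and let $w_I$ be the longest element of $\cW_I$. For $w\in\cW^I$ we put
\[Z_w=\ol{BwP}\times_P X,\qquad\text{so that}\qquad q(Z_w)=\ol{BwX}.\]
The longest element of $\cW^I$ gives $\ol{BwX}=G\cdot X$. The remaining terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $X\subset V$ be a closed $L$-stable subvariety such that $G\cdot X$ is good, and let $w\in\cW^I$. Then $\ol{BwX}$ is $ww_I$-excellent, and:
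\begin{enumerate}
\item The natural map $\cO_{\ol{BwX}}\to\mathbf{R}q_*\cO_{Z_w}$ is an isomorphism.
\item Normality of $\ol{BwX}$ is equivalent to normality of $X$.
\item For $\cha\kk=0$, the singularities of $\ol{BwX}$ are rational exactly when those of $X$ are.
\item Suppose that $X$ is an $L$-submodule of $V$. Then $\ol{BwX}$ is strongly $F$-regular, hence $F$-rational, for $\cha\kk>0$, and it is of strongly $F$-regular type for $\cha\kk=0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.10]{Lor23}, which contains Theorems 1.2 and 1.4 of that paper, except that part (4) is stronger here. In \emph{loc.\ cit.}\ strong $F$-regularity is obtained for $G\cdot X$, and $F$-rationality for general $w$. For $P=B$ the stronger conclusion is in \cite[Corollary 3.13]{Lor23}.

We deduce part (4) from a statement about the bundle alone, in which $W$ plays no role.

\begin{theorem}\label{thm:bundle}
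Assume that $\cha\kk>0$. Let $X$ be a finite-dimensional $L$-module such that $\kk[X]$ has a good filtration, and let $U_I$ act trivially on $X$. Then $H^0(Z_w,\cO_{Z_w})$ is strongly $F$-regular for all $w\in\cW^I$.
\end{theorem}

The idea is to pull $Z_w$ back to a Bott--Samelson variety. The total space is then smooth, and it is affine away from the boundary divisor, so it suffices to split Frobenius along that divisor. The classical splitting of the base is the product of a power of the equation of the boundary with a section of $\cL((p-1)\rho)$. The good filtration allows us to lift the second factor to the bundle.

For comparison, the proof in \cite{Lor23} passes to the Popov--Grosshans degeneration of $\kk[\ol{BwX}]$. It then uses the theorems of Popov and of Hashimoto \cite{Has12} on the singularities of rings of unipotent invariants, the strong $F$-regularity of multicones over Schubert varieties, and the deformation theorems for rational and $F$-rational singularities. A second argument, with factorial Gorenstein rings, improves $F$-rationality to strong $F$-regularity for $G\cdot X$. None of these is needed below. Our inputs are textbook facts on good filtrations, Schubert varieties and duality, and no result of \cite{Lor23} is assumed in the proofs of the two theorems.

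Several of the ideas we use are due to others. The splitting of Bott--Samelson varieties is that of Mehta and Ramanathan \cite{MR85}, and it was applied to $F$-regularity in \cite{LRT06}. Carrying a splitting from a fibre to a homogeneous bundle by means of the Steinberg module is the mechanism of Mathieu's canonical splittings \cite{Mat90}, \cite[Section 4.1]{BK05}; see \cite{KLT99} for cotangent bundles and \cite{HT12} for projective fibres. Lemma \ref{lem:steinberg} is a form of a lemma of Hashimoto \cite{Has01}, \cite[Lemma 2]{Has11}, which we prove in a few lines from the bar complex. The cohomological part of Theorem \ref{thm:main} was already short in \cite{Lor23}, and Section \ref{sec:good} streamlines that argument. For both directions of (3) we use the criterion of Kov\'acs \cite{Kov00}, which appears in \cite[Corollary 3.14]{Lor23} for a related purpose.

\section{Preliminaries}\label{sec:prelim}

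Varieties are reduced, but may be reducible. Modules over algebraic groups are rational and of countable dimension.

\subsection{Reductive groups and homogeneous bundles}

Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$, and let $\rho$ be half the sum of the roots of $B$. A module $M$ over $P$ (resp.\ $B$) determines a homogeneous sheaf $\cV(M)$ on $G/P$ (resp.\ $G/B$). We put $\cL(\la)=\cV(\kk_{-\la})$. For dominant $\la$, the dual Weyl module $\nabla_G(\la)=H^0(G/B,\cL(\la))$ has lowest weight $-\la$. Its dual is the Weyl module $\Delta_G(\la)$, which is generated by a $U^-$-invariant vector. If $-\la$ is the weight of a nonzero $U^-$-invariant vector in a $G$-module, then $\la$ is dominant.

We write $X(v)=\ol{BvB}/B$ and $X(w)_P=\ol{BwP}/P$. An affine $B$-variety is \emph{$v$-excellent} if its coordinate ring has an exhaustive ascending filtration by $B$-submodules whose quotients have the form $H^0(X(v),\cL(\la))$ with $\la$ dominant.

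Schubert varieties are normal, and have rational singularities in characteristic zero. For dominant $\la$, the bundle $\cL(\la)$ has no higher cohomology on $X(v)$, and its sections on $X(v)$ extend to $G/B$. For these facts see \cite[Chapter 3]{BK05} and \cite[II.14.15]{Jan03}. If $w\in\cW^I$, the preimage of $X(w)_P$ under the locally trivial fibration $G/B\to G/P$ is $X(ww_I)$. Kempf vanishing on the fibre $P/B$ therefore gives isomorphisms
\begin{equation}\label{eq:leray}
H^i\big(X(w)_P,\cV(\nabla_L(\la))\big)\cong H^i\big(X(ww_I),\cL(\la)\big)\qquad(\la\text{ dominant},\ i\geq0),
\end{equation}
which are $B$-equivariant and compatible with restriction from the flag varieties.

\subsection{Bott--Samelson varieties}\label{sec:bs}

A reduced word for $w\in\cW^I$, of length $\ell$, defines a smooth irreducible projective variety $\Sigma$ of dimension $\ell$ and a map $\theta\colon\Sigma\to G/B$, which induces a birational map $\Sigma\to X(w)_P$. There are smooth divisors $D_1,\dots,D_\ell\subset\Sigma$ meeting transversally in a single point $o$. The complement of $D=\sum_i D_i$ is an affine space. When $\rho$ is a character of $T$, we have
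\begin{equation}\label{eq:canonical}
\omega_\Sigma^{-1}\cong\cO_\Sigma(D)\oo\theta^*\cL(\rho).
\end{equation}
See \cite[Section 2.2, in particular Proposition 2.2.2]{BK05}. Both $\Sigma$ and $\theta$ are defined over $\mathbb{Z}$ \cite[Chapter II.13]{Jan03}.

\subsection{Classes of singularities}

Suppose that $\cha\kk=p>0$, and let $F$ be the absolute Frobenius map. A domain $A$ of characteristic $p$ is \emph{strongly $F$-regular} if for each $0\neq c\in A$ there are $e>0$ and an $A$-linear map $F^e_*A\to A$ sending $c$ to $1$. The property visibly passes to subrings that are direct summands. For finitely generated domains over a perfect field, it is implied by regularity and it implies $F$-rationality \cite[Theorem 3.1]{HH89}.

On a smooth variety $E$, a section $\tau$ of $\omega_E^{1-p}$ defines an $\cO_E$-linear map $\phi_\tau\colon F_*\cO_E\to\cO_E$ as follows \cite[Section 1.3]{BK05}. In local coordinates $z_1,\dots,z_m$, each function is uniquely a sum $h=\sum_a h_a^p z^a$ over exponents with $0\leq a_i\leq p-1$. Put $\Tr_z(h)=h_{(p-1,\dots,p-1)}$. Then
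\begin{equation}\label{eq:trace}
\phi_\tau(g)=\Tr_z(fg)\qquad\text{where}\qquad\tau=f\cdot(dz_1\wedge\dots\wedge dz_m)^{1-p}.
\end{equation}
The next criterion is standard (cf.\ \cite[Theorem 3.3]{HH89}, \cite[Theorem 3.9]{SS10}).

\begin{lemma}\label{lem:criterion}
Let $H$ be an effective divisor with affine complement in a smooth irreducible variety $E$. If some $\cO_E$-linear map $\phi\colon F_*\cO_E((p-1)H)\to\cO_E$ sends $1$ to $1$, then $H^0(E,\cO_E)$ is strongly $F$-regular.
\end{lemma}

\begin{proof}
Extended to rational functions, $\phi$ maps $\cO_E((p^e-1)H)$ into $\cO_E((p^{e-1}-1)H)$. Hence its $e$-th iterate is a map $\phi^e\colon F^e_*\cO_E((p^e-1)H)\to\cO_E$ fixing $1$. Take $0\neq c\in H^0(E,\cO_E)$. On the smooth affine variety $E\setminus H$ there is a linear map $\chi\colon F^a_*\cO\to\cO$ with $\chi(c)=1$. As $F^a_*\cO_E$ is coherent, $\chi$ sends it into $\cO_E((p^e-1)H)$ for large $e$. Then $\phi^e\circ\chi\colon F^{e+a}_*\cO_E\to\cO_E$ sends $c$ to $1$, and we take global sections.
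\end{proof}

Now suppose that $\cha\kk=0$. A finitely generated $\kk$-algebra is of \emph{strongly $F$-regular type} if it has a flat model of finite type over a finitely generated subring $\Lambda\subset\kk$ whose fibres over the closed points of a dense open subset of $\Spec\Lambda$ are strongly $F$-regular. A variety $Y$ has \emph{rational singularities} if $\cO_Y\to\mathbf{R}f_*\cO_{\tilde Y}$ is an isomorphism for one, equivalently every, resolution $f\colon\tilde Y\to Y$. We recall the criterion of \cite[Theorem 1]{Kov00} together with its proof.

\begin{lemma}\label{lem:kovacs}
Let $g\colon Z\to Y$ be a surjective morphism of irreducible varieties in characteristic zero. If $Z$ has rational singularities and $\cO_Y\to\mathbf{R}g_*\cO_Z$ has a left inverse in the derived category, then $Y$ has rational singularities.
\end{lemma}

\begin{proof}
Choose a resolution $f\colon\tilde Y\to Y$, and a resolution of $Z$ whose map to $Y$ factors through $f$. Then $\cO_Y\to\mathbf{R}g_*\cO_Z$ factors through $\cO_Y\to\mathbf{R}f_*\cO_{\tilde Y}$, so the latter map has a left inverse. By Grothendieck duality and Grauert--Riemenschneider vanishing, its dual is a split epimorphism $f_*\omega_{\tilde Y}[\dim Y]\to\omega_Y^\bullet$. This is an isomorphism, since a torsion-free sheaf of rank one is indecomposable. Now dualize again.
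\end{proof}

\subsection{Good filtrations}

A \emph{good filtration} of a module is an exhaustive ascending filtration whose quotients are dual Weyl modules. We use the following facts, for $G$ and for $L$. See \cite[II.2.13, II.4.16--17]{Jan03} and \cite{Fri85} for the first two. The third is the theorem of Donkin and Mathieu \cite{Don85}, \cite{Mat90}.
\begin{itemize}
\item[(G1)] Let $M$ have a good filtration. Then $\Ext^1_G(\Delta,M)=0$ for all Weyl modules $\Delta$. If $\nabla_G(\la)$ occurs in the filtration, then $-\la$ is a weight of $M^{U^-}$.
\item[(G2)] The class of modules with a good filtration is closed under direct summands and under cokernels of injective maps. Consequently, if $0\to C_r\to\dots\to C_1\to M\to0$ is exact and all $C_i$ have good filtrations, then so does $M$.
\item[(G3)] Tensor products and restriction to Levi subgroups preserve the existence of good filtrations.
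\end{itemize}

For the rest of this subsection, assume that $\cha\kk=p>0$ and that $\rho$ is a character of $T$. Put $\St=\nabla_L((p-1)\rho)$. On a finite central cover of $L$, this is the Steinberg module twisted by a character. Thus $\St$ is also a Weyl module, and the Andersen--Haboush formula
\[\St\oo\nabla_L(\la)^{(1)}\cong\nabla_L((p-1)\rho+p\la)\]
holds, where $(1)$ denotes the Frobenius twist \cite[II.3.18--19]{Jan03}. In particular:
\begin{itemize}
\item[(G4)] If an $L$-module $M$ has a good filtration, then so does $\St\oo M^{(1)}$.
\end{itemize}

Let $X$ be an $L$-module of dimension $n$. Write $S=\kk[X]=\kk[x_1,\dots,x_n]$, where the $x_i\in X^*$ are weight vectors, and put
\[N=n(p-1),\qquad J=(x_1^p,\dots,x_n^p)\subset S,\qquad\delta=\big(\textstyle\bigwedge^nX^*\big)^{\oo(p-1)}.\]
The ideal $J$ is $L$-stable, and the degree $N$ part of $S/J$ is the line spanned by $(x_1\cdots x_n)^{p-1}$. Comparing weights, we get $S_N/J_N\cong\delta$. Taking the coefficient of this monomial is therefore an $L$-linear map
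\[\epsilon\colon S_N\oo\delta^{-1}\longrightarrow\kk.\]

\begin{lemma}\label{lem:steinberg}
If $S$ has a good filtration, then $\mathrm{id}\oo\epsilon\colon\St\oo S_N\oo\delta^{-1}\to\St$ has an $L$-linear section.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the homogeneous maximal ideal of $S'=\kk[x_1^p,\dots,x_n^p]$, so that $\mathfrak n\cong\bigoplus_{d>0}S_d^{(1)}$ as an $L$-module. The bar complex $S\oo\mathfrak n^{\oo\bullet}$ computes $\Tor^{S'}_\bullet(S,\kk)$. Its differentials are alternating sums of multiplications of adjacent factors, so they are $L$-linear and preserve degrees. Since $S$ is free over $S'$, we obtain an exact sequence
\[\cdots\longrightarrow S\oo\mathfrak n\oo\mathfrak n\longrightarrow S\oo\mathfrak n\longrightarrow J\longrightarrow0.\]
In degree $N$ this is a finite resolution of $J_N$ by direct sums of modules $S_a\oo(S_{d_1}\oo\dots\oo S_{d_i})^{(1)}$. After tensoring with $\St$, these modules have good filtrations by (G2)--(G4). Hence $\St\oo J_N$ has one by (G2). As $\St\oo\delta$ is a Weyl module, (G1) shows that the sequence
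\[0\longrightarrow\St\oo J_N\longrightarrow\St\oo S_N\longrightarrow\St\oo\delta\longrightarrow0\]
splits.
\end{proof}

\section{Main results}

Throughout this section we fix $w\in\cW^I$. Note that $Z_w\to X(w)_P$ is a Zariski locally trivial fibration with fibre $X$, and that $H^i(Z_w,\cO)=H^i(X(w)_P,\cV(\kk[X]))$ for all $i$.

\subsection{Good saturations}\label{sec:good}

In this subsection $X\subset V$ is as in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:good}
Put $R=\kk[G\cdot X]$.
\begin{itemize}
\item[(a)] Restriction to $X$ is an isomorphism of $L$-algebras $R^{U_I^-}\to\kk[X]$.
\item[(b)] We have $R=H^0(G\times_PX,\cO)$.
\item[(c)] The $L$-module $\kk[X]$ has a good filtration, and each of its quotients is of the form $\nabla_L(\la)$ with $\la$ dominant for $G$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $R$ as a subalgebra of $A=H^0(G\times_PX,\cO)$ by means of $q$. The restriction $A^{U_I^-}\to\kk[X]$ is injective, because $U_I^-\times X$ is dense in $G\times_PX$. By \eqref{eq:setup}, the image of $R^{U_I^-}$ contains the linear functions, which generate $\kk[X]$. Hence $R^{U_I^-}=A^{U_I^-}\cong\kk[X]$, which gives (a).

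In particular $A^{U^-}\subset R$. If $A/R\neq0$, then some Weyl module $\Delta$ has a nonzero map to $A/R$. Since $R$ has a good filtration, this map lifts to $A$ by (G1). But $\Delta$ is generated by a $U^-$-invariant vector, so the lift has its image in $R$. This contradiction proves (b).

By (a), the $L$-module $\kk[X]$ is a direct summand of $R$. It thus has a good filtration by (G3) and (G2). If $\nabla_L(\la)$ occurs in it, then $-\la$ is a weight of $\kk[X]^{U^-\cap L}\cong R^{U^-}$ by (G1). So $\la$ is dominant for $G$.
\end{proof}

\begin{corollary}\label{cor:cohomology}
We have $H^0(Z_w,\cO)=\kk[\ol{BwX}]$ and $H^i(Z_w,\cO)=0$ for $i>0$. Moreover, $\ol{BwX}$ is $ww_I$-excellent.
\end{corollary}

\begin{proof}
Consider the filtration in Proposition \ref{prop:good}(c). By \eqref{eq:leray}, for each quotient $\nabla_L(\la)$ the sheaf $\cV(\nabla_L(\la))$ has no higher cohomology on $G/P$ or on $X(w)_P$, and its sections on $X(w)_P$ extend to $G/P$. These properties pass to extensions and to increasing unions, hence to $\cV(\kk[X])$. It also follows that $H^0(Z_w,\cO)$ is filtered by the $B$-modules $H^0(X(ww_I),\cL(\la))$. Finally, by Proposition \ref{prop:good}(b) the composition
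\[\kk[W]\longrightarrow H^0(G\times_PX,\cO)\longrightarrow H^0(Z_w,\cO)\]
is onto. As $Z_w$ is reduced, its kernel is the ideal of $q(Z_w)=\ol{BwX}$.
\end{proof}

\subsection{Splitting the bundle}\label{sec:split}

Let $X$ be any finite-dimensional $L$-module, with trivial action of $U_I$. With the notation of Section \ref{sec:bs}, let $\pi\colon E\to\Sigma$ be the pullback of the vector bundle $G\times_BX$ under $\theta$. Equivalently, $E=\Sigma\times_{X(w)_P}Z_w$. The variety $E$ is smooth, and it maps properly and birationally onto the normal variety $Z_w$. Hence, in any characteristic,
\begin{equation}\label{eq:EZ}
H^0(E,\cO_E)=H^0(Z_w,\cO_{Z_w}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Passing to a finite central cover of $G$ affects neither $Z_w$ nor the hypothesis on $X$, so we may assume that $\rho$ is a character of $T$. We use the notation of Lemma \ref{lem:steinberg}. The complement of $\pi^*D$ in $E$ is a vector bundle over an affine space, so it is affine. By \eqref{eq:EZ}, it suffices to construct a map $\phi$ as in Lemma \ref{lem:criterion} for $H=\pi^*D$.

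The projection formula for $G/B\to G/P$ gives, naturally in the $P$-module $M$,
\[H^0\big(G/B,\cL((p-1)\rho)\oo\cV(M)\big)=H^0\big(G/P,\cV(\St\oo M)\big).\]
The section in Lemma \ref{lem:steinberg} is $P$-linear, as $U_I$ acts trivially on all modules involved. Therefore $\epsilon$ induces a surjection
\[\epsilon\colon H^0\big(G/B,\cL((p-1)\rho)\oo\cV(S_N\oo\delta^{-1})\big)\longrightarrow H^0\big(G/B,\cL((p-1)\rho)\big).\]
Since $\cL((p-1)\rho)$ is globally generated, we can choose $t$ on the left such that $\epsilon(t)$ does not vanish at $\theta(o)$.

We have $\omega_E=\pi^*\big(\omega_\Sigma\oo\theta^*\cV(\bigwedge^nX^*)\big)$ and $\pi_*\cO_E=\theta^*\cV(S)$. Together with \eqref{eq:canonical}, this gives
\[\pi_*\omega_E^{1-p}\cong\cO_\Sigma((p-1)D)\oo\theta^*\big(\cL((p-1)\rho)\oo\cV(S\oo\delta^{-1})\big).\]
Let $s$ be the canonical section of $\cO_\Sigma(D)$, and put
\[\tau=s^{p-1}\cdot\theta^*t\ \in\ H^0(E,\omega_E^{1-p}).\]
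As $\tau$ is divisible by $s^{p-1}$, formula \eqref{eq:trace} defines $\phi_\tau$ on all of $F_*\cO_E((p-1)\pi^*D)$, with values in $\cO_E$. It remains to show that $\phi_\tau(1)$ is a nonzero constant.

Work over an open subset of $\Sigma$ that has coordinates $y_1,\dots,y_\ell$ and on which $\theta$ lifts to $G$. The lift trivializes $E$, and
\[\tau=\sum_{|a|=N}f_a\,x^a\cdot(dy_1\wedge\dots\wedge dy_\ell\wedge dx_1\wedge\dots\wedge dx_n)^{1-p}\]
for some functions $f_a$ on the base. The term $f_ax^a$ has trace zero unless every $a_i\equiv-1\pmod p$. Because $|a|=n(p-1)$, this leaves only $a=(p-1,\dots,p-1)$. Its coefficient $f$ is the local expression of the section $s^{p-1}\cdot\theta^*\epsilon(t)$ of $\omega_\Sigma^{1-p}$, and
\[\phi_\tau(1)=\Tr_y(f).\]
Thus $\phi_\tau(1)$ is pulled back from the projective variety $\Sigma$, so it is constant. Near $o$, take $y_i$ to be an equation of $D_i$. Then $f=(y_1\cdots y_\ell)^{p-1}u$, where $u(o)\neq0$ by the choice of $t$. The value of $\Tr_y(f)$ at $o$ is $u(o)^{1/p}\neq0$. A scalar multiple of $\phi_\tau$ is the required map.
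\end{proof}

\subsection{Singularities of the collapsing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Y=\ol{BwX}$. Since $Y$ is affine, Corollary \ref{cor:cohomology} gives both part (1) and the excellent filtration.

For parts (2) and (3), suppose first that $X$ is normal (resp.\ has rational singularities). Then the same holds for $Z_w$, which is locally isomorphic to $X(w)_P\times X$. It then holds for $Y$, by part (1) (resp.\ by part (1) and Lemma \ref{lem:kovacs}).

For the converses, observe that the inverse of the isomorphism in Proposition \ref{prop:good}(a) defines a morphism $G\cdot X\to X$ that is the identity on $X$. Since $P\subset\ol{BwP}$, we have $X\subset Y\subset G\cdot X$. We thus obtain a retraction $r\colon Y\to X$. In particular, $\cO_{X,x}$ is a direct summand of $\cO_{Y,x}$ for each $x\in X$, so $X$ is normal if $Y$ is. Further, $\cO_X\to r_*\cO_Y=\mathbf{R}r_*\cO_Y$ has a left inverse, so by Lemma \ref{lem:kovacs} $X$ has rational singularities if $Y$ does.

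If $X$ is reducible, Lemma \ref{lem:kovacs} is applied to one component at a time. This is possible since, under either hypothesis in (3), the varieties $X$, $Z_w$ and $Y$ are normal by (2), and $q$ and $r$ induce bijections on their connected components.

We turn to part (4). For $\cha\kk>0$, Proposition \ref{prop:good}(c) allows us to apply Theorem \ref{thm:bundle}, and $H^0(Z_w,\cO)=\kk[Y]$ by Corollary \ref{cor:cohomology}.

For $\cha\kk=0$ we reduce modulo $p$. The module $X$ is a direct sum of Weyl modules, so it is defined over $\mathbb Z$. Hence the variety $E$ of Section \ref{sec:split} has a smooth model over $\mathbb{Z}$, whose geometric fibres are given by the same construction. Over an algebraically closed field $K$ of large characteristic, $S=K[X_K]$ has a good filtration, by the following argument from \cite[Section 4]{AJ84}. A dual Weyl module of fixed weight is simple for $p\gg0$ \cite[II.5.6]{Jan03}. So for $p\gg0$, any composition series of the finitely many modules $\bigwedge^iX_K^*$ is a good filtration. The Koszul resolutions
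\[\textstyle\cdots\longrightarrow\bigwedge^2X_K^*\oo S_{d-2}\longrightarrow X_K^*\oo S_{d-1}\longrightarrow S_d\longrightarrow0\qquad(d\geq1)\]
then show that every $S_d$ has a good filtration, by (G2), (G3) and induction on $d$. By Theorem \ref{thm:bundle} and \eqref{eq:EZ}, the ring $H^0(E_K,\cO)$ is strongly $F$-regular for all such $K$.

Spread out $E\to Y$ to a proper map $E_\Lambda\to\Spec A_\Lambda$, where $\Lambda\subset\kk$ is a finitely generated subring and $A_\Lambda$ is a model of $\kk[Y]$ of finite type. The groups $H^i(E_\Lambda,\cO)$ are finite $A_\Lambda$-modules, and $A_\Lambda\to H^0(E_\Lambda,\cO)$ becomes an isomorphism over $\kk$. After inverting a nonzero element of $\Lambda$, we may assume that this map is an isomorphism and, by generic freeness, that all $H^i(E_\Lambda,\cO)$ are free over $\Lambda$. The \v{C}ech complex of a finite affine cover of $E_\Lambda$ is then a bounded complex of flat $\Lambda$-modules with flat cohomology, so its cohomology commutes with base change. Hence for the residue field $\kappa$ of any closed point of $\Spec\Lambda$ we have
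\[A_\Lambda\oo_\Lambda\ol\kappa=H^0(E_{\ol\kappa},\cO).\]
After inverting finitely many primes, all these rings are strongly $F$-regular, and so are their direct summands $A_\Lambda\oo_\Lambda\kappa$. Thus $Y$ is of strongly $F$-regular type.
\end{proof}

\section{Special cases and applications}

\subsection{Sums of Weyl modules}\label{sec:weyl}

In $W=\Delta_G(\la)$, the submodule $V=\Delta_L(\la)$ is the sum of the weight spaces with weights in $\la+\mathbb ZI$ \cite[II.5.21]{Jan03}. Let $V'$ be the sum of the other weight spaces. All weights of $W$ are at most $\la$, so $(u-1)W\subset V'$ for $u\in U_I^-$. The projection $W\to V$ along $V'$ is therefore $U_I^-$-invariant, which gives \eqref{eq:setup}. The same follows for direct sums of such pairs. Since $\ol{BwX}$ depends only on the coset $w\cW_I$, parts (2)--(4) of Theorem \ref{thm:main} hold for every $w\in\cW$. This recovers \cite[Theorems 1.2 and 1.4]{Lor23}.

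\subsection{Matrix Schubert varieties and varieties of complexes}

It is shown in \cite[Sections 4.1 and 4.2]{Lor23} that the following are good saturations $G\cdot V$ in every characteristic: the varieties of generic, symmetric or skew-symmetric matrices of bounded rank, and the rank varieties of radical square zero algebras, among them the varieties of complexes. Theorem \ref{thm:main}(4) sharpens the $F$-rationality statements obtained there.

\begin{corollary}
In each of these cases, the subvarieties $\ol{BwV}\subset G\cdot V$ are strongly $F$-regular in positive characteristic, and of strongly $F$-regular type in characteristic zero.
\end{corollary}

\subsection{Normalizations}

Theorem \ref{thm:bundle} also applies when $G\cdot X$ is not good. Let $\cha\kk>0$, and let $X\subset W^{U_I}$ be an $L$-submodule such that $\kk[X]$ has a good filtration. If $Z_w\to\ol{BwX}$ is birational, then $H^0(Z_w,\cO)$ is the normalization of $\kk[\ol{BwX}]$, which is therefore strongly $F$-regular (cf.\ \cite[Remark 3.12]{Lor23}).

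\end{document}
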